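# Exact analytic structure of the fermion propagator in quenched rainbow quantum electrodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the analytic structure of the solution of the Fukuda–Kugo equation, the Landau-gauge gap equation of quenched rainbow quantum electrodynamics (QED), at every coupling. We prove that its principal sheet carries exactly two singular points, a complex-conjugate pair of branch points, and that the whole timelike axis is regular. No Lehmann representation, positive or signed, exists at any $\alpha>0$. An exact dispersion relation along two complex rays takes its place. The phase of the branch points is analytic in $\alpha$, including at $\alpha_c=\pi/3$. It equals $\pi(3\alpha)^{-1/2}e^{-1-\pi/(3\alpha)}[1+O(\alpha)]$ at weak coupling and tends to $\pi$ at strong coupling. Thus the zero crossing of the spacelike mass function above $\alpha_c$ does not mark the loss of a spectral representation.

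## 1 Introduction

The Dyson–Schwinger equations (DSEs) relate the Green functions of a field theory to one another without expanding in the coupling [1–3]. After truncation they are usually solved at spacelike momenta. Masses, thresholds and bound states depend on the continuation of the solution away from that axis, so one needs to know where its singularities lie.

Quenched rainbow QED in the Landau gauge is the standard setting for this question. It omits the vertex structures required by the Ward–Takahashi identity and by multiplicative renormalizability [4, 5], and in return it reduces to a single equation for the mass function. Fukuda and Kugo turned that equation into a differential equation and found no fermion pole on the timelike axis [6]. Atkinson and Blatt integrated it numerically and discovered complex-conjugate branch points [7]. Maris found such a pair numerically in both quenched and unquenched strong-coupling QED [8]. These are the results closest to ours. To our knowledge, the number of singularities on the principal sheet has not been established, nor has their position been controlled analytically as a function of the coupling.

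A second line of work starts from a Lehmann representation and solves for its weights directly in Minkowski space. It reports spectral solutions of the same truncation at subcritical coupling, and places the loss of the ordinary spectral solution near $\alpha_c=\pi/3$ [9, 10]. A real pole and a real cut are also found with a massive, Pauli–Villars regulated photon [11]. For quarks, the appearance of complex singularities depends on the vertex and is still under study [12, 13].

Physics-informed neural networks have recently been applied to this problem. Terin [14] showed numerically that a network with free output follows the Fukuda–Kugo solution through its supercritical zero crossings, while a positive-output network cannot. That work reads the crossings as a signal that the Lehmann representation is breaking down, and proposes a real-axis dispersion relation as a training residual. Li and Huang [15] fitted a quark propagator with neural spectral densities and a pair of complex poles. In each case the analytic structure has to be chosen before training.

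This paper has two aims. The first is to determine the principal sheet of the Fukuda–Kugo solution completely, for all $\alpha>0$. The main difficulty is to exclude further singularities: the solution has infinitely many turning points on the timelike axis and, above $\alpha_c$, infinitely many zeros on the spacelike axis, and each minimum and each zero is tied to a branch point on some sheet. The second aim is to locate the two visible branch points and to derive the representation that replaces the Lehmann one. All results are analytical.

Section 2 recalls the equation and its behavior on the two real axes. Section 3 develops the tools for the continuation. Section 4 gives the singularity structure, the position of the branch points and the consequences for spectral reconstruction. Section 5 concludes.

## 2 Background and spectral formulation

Let $s=p^2$, with $s>0$ timelike. In this truncation the vector dressing equals one, and

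$$
S(p)=-\big(\gamma\cdot p\,\sigma_V+\sigma_S\big),\qquad \sigma_V=\frac1{B^2(s)-s},\qquad \sigma_S=B\,\sigma_V .\tag{2.1}
$$

A Lehmann representation writes $\sigma_V$ and $\sigma_S$ as Cauchy integrals over the timelike axis, and the dispersive method [9] does the same for $B$ with one subtraction. Whatever the signs of the weights, the functions so represented are holomorphic for $\operatorname{Im}s\neq0$.

With the normalization $B(0)=1$, the Fukuda–Kugo equation is

$$
B(s)=1+\lambda\int_0^s ds'\Big(1-\frac{s'}{s}\Big)\frac{B(s')}{B^2(s')-s'},\qquad \lambda=\frac{3\alpha}{4\pi}.\tag{2.2}
$$

For $s=-x<0$ this is the equation studied in ref. [14], and $\alpha_c$ corresponds to $\lambda=1/4$. Other nonzero values of $B(0)$ follow by scaling. Near $s=0$ the right-hand side is a contraction, so there is a unique solution, holomorphic and with real Taylor coefficients. It satisfies

$$
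(sB)''=\frac{\lambda B}{B^2-s}.\tag{2.3}
$$

Put $s=e^{2t}$, $t=\tau+i\theta$, $u=e^{-t}B$ and $w=\dot u=du/dt$. The upper half of the $s$-plane becomes the strip $0\le\theta\le\pi/2$, and eq. (2.3) becomes

$$
\ddot u+4\dot u+V'(u)=0,\qquad V'(u)=3u-\frac{2\lambda}{u-1}-\frac{2\lambda}{u+1}.\tag{2.4}
$$

The equilibria are $u=0$ and $u=\pm u_\infty$, where $u_\infty^2=1+\alpha/\pi$. We will need

$$
V''(u)=3+4\lambda\frac{u^2+1}{(u^2-1)^2},\qquad V''(u_\infty)=6+\frac9{2\lambda}.\tag{2.5}
$$

The behavior on the two axes goes back to ref. [6]. We recall it in the form used below.

*Timelike axis, $\theta=0$.* Here $u$ comes in from $+\infty$ and performs a damped motion in the convex potential $V=\frac32u^2-2\lambda\ln(u^2-1)$. Its energy decreases, so it never reaches $u=1$, and it converges to $u_\infty$. Since $V''(u_\infty)>4$, there are infinitely many turning points $\tau_1<\tau_2<\cdots$. The even ones are maxima above $u_\infty$. The odd ones are minima, whose values satisfy

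$$
1<c_1<c_3<\cdots<u_\infty .\tag{2.6}
$$

*Spacelike axis, $\theta=\pi/2$.* Here $u=-iv$ with $v=B/\sqrt x$ real. The energy $\frac12\dot v^2+\frac32v^2+2\lambda\ln(1+v^2)$ decreases at the rate $4\dot v^2$, and $(v,\dot v)\to0$. The function $z=e^{2\tau}v$ obeys $\ddot z=[1-4\lambda/(1+v^2)]z$.

For $\lambda>1/4$ there are therefore infinitely many zeros. The speeds $|\dot v|$ at these zeros satisfy

$$
k_1>k_2>\cdots>0 .\tag{2.7}
$$

For $\lambda\le1/4$, $z$ starts out positive and increasing and stays convex, so it has no zero. With $\nu=\sqrt{1-4\lambda}$, the positive function $\chi=\dot z/z$ obeys $\dot\chi=\nu^2-\chi^2+o(1)$. Hence $\chi\to\nu$ and $\dot v/v\to\nu-2$.

## 3 Methods

The continuation rests on three ingredients: the curves on which $u$ is real, the local solution where such a curve reaches $u=1$, and a comparison of the heights at which this happens. We write $u=a+ib$ and $w=\xi+i\eta$. A point is *regular* if the solution continues holomorphically to it. By eq. (2.4), $u\ne\pm1$ at regular points.

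**The ends of the strip.** Fix a large $R$. For $\tau\le-R$ the Taylor series of $B$ gives $b=-e^{-\tau}\sin\theta\,[1+O(e^{2\tau})]$, which is negative for $\theta>0$.

For $\tau\ge R$ each of the two axis solutions is close to an equilibrium. There the flow exists for all complex times of modulus at most $\pi$ and is approximated by its linearization. The timelike solution therefore extends to a function $u_T$ on the closed half-strip $\tau\ge R$, $0\le\theta\le\pi/2$. The spacelike solution extends to another function $u_S$ on the same half-strip. Uniformly in $\theta$ as $\tau\to\infty$,

$$
(u_T,\dot u_T)\to(u_\infty,0),\qquad (u_S,\dot u_S)\to(0,0),\qquad \frac{\dot u_S}{u_S}\to\nu-2\quad\text{if }\lambda\le\tfrac14 .\tag{3.1}
$$

We choose $R$ to be neither a timelike turning point nor a spacelike zero. Then $\operatorname{Im}u_T$ and $\operatorname{Im}u_S$ have finitely many zeros on the segment $\tau=R$, because they are real-analytic and not identically zero there.

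**Horizontal lines.** On a line of constant $\theta$, which is a ray in the $s$-plane, the imaginary part of eq. (2.4) reads

$$
\ddot b+4\dot b+(3+K)b=0,\qquad K=\frac{2\lambda}{|u-1|^2}+\frac{2\lambda}{|u+1|^2}>0 .\tag{3.2}
$$

Zeros of $b$ on a line are thus simple unless $b\equiv0$. Two other forms of this equation are useful:

$$
\frac{d^2}{d\tau^2}\big(e^{2\tau}b\big)=-(K-1)\,e^{2\tau}b,\qquad
\frac{d^2}{d|s|^2}\big(e^{3\tau}b\big)=-\frac{K}{4|s|^2}\,e^{3\tau}b .\tag{3.3}
$$

**Lemma 1.**

(a) If $u$ stays away from $\pm1$ along a path of finite length, the end point of the path is regular.

(b) Suppose the line $\theta'$ is regular on $(\tau_0-\delta,\tau_0)$, with $b\not\equiv0$, and singular at $\tau_0$. Suppose the neighboring lines $\theta_j\to\theta'$ are regular on $(\tau_0-\delta,\tau_0+\delta)$. Then zeros of $b$ on these lines accumulate at $\tau_0+i\theta'$.

*Proof.* (a) Along the path $|V'(u)|\le C(1+|u|)$, so $(u,w)$ is bounded by Gronwall's inequality. Cauchy's existence theorem then applies with a uniform radius.

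(b) Otherwise, after shrinking $\delta$, $b$ has no zero on these segments for large $j$. By eq. (3.3), $e^{3\tau}|b|$ is then a positive concave function of $|s|$. Choose $\tau'\in(\tau_0-\delta,\tau_0)$ with $b\neq0$ on the limit line. Concavity bounds $|b|$ from below on $[\tau',\tau_0]$, uniformly in $j$. The bound passes to the limit line, and (a) makes $\tau_0$ regular. ∎

**Nodal curves.** Since $\eta\neq0$ at a simple zero of $b$, the set $b=0$ consists of graphs $\tau(\theta)$, which we call nodal curves. On them $u=a$ is real, and

$$
\frac{dt}{da}=\frac1w,\qquad \frac{d(w^2)}{da}=-8w-2V'(a).\tag{3.4}
$$

Taking real and imaginary parts gives

$$
\frac{da}{d\theta}=-\frac{|w|^2}{\eta},\qquad
\frac{d\eta}{da}=\frac{V'(a)\,\eta}{|w|^2},\qquad
\frac{d\tau}{d\theta}=-\frac{\xi\eta}{\eta^2},\qquad
\frac{d(\xi\eta)}{d\theta}=4|w|^2 .\tag{3.5}
$$

So $a$ is strictly monotone, and $\tau(\theta)$ has at most one critical point, which is a maximum. In particular, a nodal curve on which $\tau$ is bounded has finite length. On a curve that leaves one of the axes, where $\xi\eta=0$, $\tau$ decreases as the curve moves into the strip.

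The next lemma makes rigorous the local form suggested by dominant balance in eq. (2.4).

**Lemma 2.** Suppose $a\to1$ at one end of a nodal curve with $\eta>0$. Then the curve ends at a finite point $t_*$. The solution continues to a small sector with vertex $t_*$ of any prescribed finite opening. There, with $\zeta=u-1$ and $L=\ln(1/|\zeta|)$,

$$
w=2i\sqrt{\lambda L}\,\big[1+O(L^{-1})\big],\qquad t-t_*=\frac{\zeta}{w}\big[1+O(L^{-1})\big].\tag{3.6}
$$

*Proof.* Put $G=w^2-4\lambda\ln\zeta$. By eq. (3.4),

$$
|dG/d\zeta|\le C(1+|w|)\le C'(1+|G|+|\ln\zeta|).
$$

Gronwall's inequality shows that $G$ is bounded as $\zeta\to0$ along the curve. It remains bounded along arcs $|\zeta|=\text{const}$ of bounded angle. For small $|\zeta|$, $w^2=4\lambda\ln\zeta+O(1)$ cannot vanish on these arcs. Hence $w(\zeta)$ is holomorphic in a sector of any fixed opening, and the first formula holds.

Next, $t-t_*=\int_0^\zeta d\zeta'/w$. Since $\zeta\,dw/d\zeta=O(L^{-1/2})$, one integration by parts gives the second formula.

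It follows that $d\ln(t-t_*)/d\ln\zeta\to1$ uniformly. The map $\ln\zeta\mapsto\ln(t-t_*)$ thus has a derivative with positive real part on a convex half-strip, and so is injective there. Because

$$
\arg(t-t_*)=\arg\zeta-\frac\pi2+o(1),\tag{3.7}
$$

its image contains a slightly narrower half-strip. Inverting the map gives the continuation. ∎

By eq. (3.7), the nodal curve $\arg\zeta=0$, with $a>1$, reaches $t_*$ from below. The nodal curve $\arg\zeta=-\pi$, with $a<1$, reaches it from above. Between them, to the left of $t_*$, we have $b<0$. On the horizontal line just to the right of $t_*$ we have $b>0$, whether it is reached from above or from below.

**Comparison of heights.** Consider two families of solutions of eq. (2.4):

- **(T)** $u=c\in(1,u_\infty)$ and $w=0$ at $t=0$;
- **(S)** $u=0$ and $w=ic$, $c>0$, at $t=i\pi/2$, for $\lambda>1/4$.

A nodal curve with $\eta>0$ leaves the initial point, upwards in (T) and downwards in (S). In (T), $a$ decreases and $V'(a)<0$. In (S), $a$ increases and $V'(a)>0$. By eq. (3.5), $\eta$ grows in both cases, so $w$ does not vanish. By eq. (3.4), $w$ is bounded while $a$ stays away from $1$. The curve therefore runs all the way to $a=1$. Denote the value of $\theta$ at its end by $H_T(c)$ or $H_S(c)$.

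**Lemma 3.** Both $H_T$ and $H_S$ are strictly increasing.

*Proof.* Write the curve as $t(a,c)$, and put $D=\partial_ct$ and $J=\partial_cu|_t$. Differentiating $u(t(a,c),c)=a$ gives $D=-J/w$. Both $J$ and $w$ solve

$$
\ddot Y+4\dot Y+V''(u)Y=0 .
$$

Their Wronskian is a multiple of $e^{-4t}$, so $\partial_aD=O(|w|^{-3})$ near $a=1$. Thus $D$ extends continuously to $a=1$, locally uniformly in $c$, and $H'(c)=\operatorname{Im}D(1,c)$.

Suppose that $D(a_1,c)=\kappa$ is real at some $a_1$ beyond the initial point, with $a_1=1$ allowed. Set

$$
Y=J+\kappa w=w(\kappa-D),\qquad Z=e^{2t}Y .
$$

Then $Z\not\equiv0$ and $\ddot Z+QZ=0$, where $Q=V''(u)-4$. On the curve $Q$ is real and positive: by eq. (2.5), $V''>6$ in (T) and $V''\ge3+4\lambda>4$ in (S). We now use Hille's Green transform [16]. Along the curve, $d(\bar Z\dot Z)=|\dot Z|^2\,d\bar t-Q|Z|^2\,dt$, and hence

$$
d\operatorname{Im}(\bar Z\dot Z)=-\big(|\dot Z|^2+Q|Z|^2\big)\,d\theta .\tag{3.8}
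$$

At the initial point $Y$ and $\dot Y$ are both real in (T) and both imaginary in (S), so $\bar Z\dot Z$ is real. Since $\theta$ is strictly monotone, $\operatorname{Im}(\bar Z\dot Z)$ moves strictly away from zero.

On the other hand, $\bar Z\dot Z\to0$ as $a\to a_1$. This is clear if $a_1\ne1$. If $a_1=1$, then $\kappa-D=O(|\zeta|)$ and $\dot w=O(1/|\zeta|)$, so

$$
Y=O(|\zeta w|),\qquad \dot Y=\dot w(\kappa-D)-w^2\partial_aD=O(1).
$$

This is a contradiction. Hence $\partial_c\theta=\operatorname{Im}D$ never vanishes and has a constant sign in each family.

In (T), $\theta(a,c)$ is positive and tends to zero as $c\downarrow a$. In (S), $\theta=\pi/2-a/c+O(a^2)$. The sign is positive in both cases. ∎

## 4 Results

We first determine the singularities on the principal sheet. We then follow their position as the coupling varies, and finally derive the corresponding dispersion relations.

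### 4.1 Singularities of the Fukuda–Kugo solution

By the principal sheet we mean the continuation of $B$ from $s=0$ along straight rays. It contains the entire spacelike solution.

**Theorem 1.** For every $\alpha>0$ there is a point $s_*=|s_*|e^{i\varphi}$, with $0<\varphi<\pi$, that has the following properties. Let $\mathcal C=\{rs_*:r\ge1\}$.

(i) $B$ is holomorphic and $B^2\ne s$ on $\mathbb C\setminus(\mathcal C\cup\bar{\mathcal C})$. From either side, $B$ continues holomorphically across every point of the cuts other than $s_*$ and $\bar s_*$, with $B^2\neq s$ there as well.

(ii) As $s\to s_*$,

$$
B^2(s)-s=i\sqrt{\frac{3\alpha}{\pi}}\;(s-s_*)\Big(\ln\frac1{|s-s_*|}\Big)^{1/2}[1+o(1)].\tag{4.1}
$$

(iii) As $|s|\to\infty$, $B^2/s\to1+\alpha/\pi$ for $|\arg s|<\varphi$, and $B^2/s\to0$ for $\varphi<|\arg s|\le\pi$. Both limits are uniform up to the cuts.

*Proof.* Let $\Sigma_S=\{\theta_+<\theta\le\pi/2\}$, with $\theta_+\ge0$, be the widest strip to which the spacelike solution extends holomorphically. Define $\Sigma_T=\{0\le\theta<\theta_-\}$, with $\theta_-\le\pi/2$, in the same way for the timelike solution.

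The control of the two ends in section 3 shows that both strips have positive width. The two functions agree with the Taylor series for $\tau\le-R$, and with $u_S$ and $u_T$, respectively, for $\tau\ge R$. By compactness, an edge lying strictly between the axes carries a singular point, and all its singular points have $|\tau|<R$.

*Step 1: nodal curves in $\Sigma_S$.* Let $\lambda>1/4$. On each line $K\to4\lambda>1$, so by eq. (3.3) $b$ has infinitely many zeros. They are simple, and none has $\tau\le-R$. The $n$th zero therefore depends continuously on $\theta$ and traces a curve $\Gamma_n^S$ that starts at the $n$th spacelike zero of $B$. Up to a real translation and the symmetry $u\to-u$, this is the curve of family (S) with $c=k_n$. Since $u\neq\pm1$ in the strip, eq. (2.7) and Lemma 3 give

$$
H_S(k_n)<H_S(k_1)\le\theta_+\qquad(n\ge2).\tag{4.2}
$$

Let $\lambda\le1/4$. A nodal curve followed upwards cannot reach the spacelike axis, where $b<0$, so it must run to $\tau=+\infty$. On a vertical segment far to the right, eq. (3.1) gives $\partial_\theta\arg u=\operatorname{Re}(w/u)=\nu-2+o(1)$. As $\theta$ decreases, $\arg u$ thus increases strictly from $-\pi/2$, by at most $\pi+o(1)$. So $b$ vanishes at most once on the segment, and $\Sigma_S$ contains at most one nodal curve, $\Gamma_1^S$. If present, it is the first zero on its lines, so $\eta>0$. Going downwards, $a$ increases from $0$ and $\tau$ decreases.

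In both cases $|a|<1$ on all nodal curves in $\Sigma_S$. On lines with small $\theta>0$, however, $b/\theta$ is close to the timelike function $w$. Their first zero lies near $\tau_1$ and has $a$ close to $c_1>1$. Hence $\theta_+>0$.

*Step 2: the edge of $\Sigma_S$.* Consider a singular point of the edge that is preceded by a regular interval on which $b\not\equiv0$. By Lemma 1(b), zeros of $b$ accumulate there. Only finitely many nodal curves meet the region $\tau<R$, since each must start in that region or cross the segment $\tau=R$. One of them therefore ends at the singular point. It has finite length, so $|a|\to1$ along it by Lemma 1(a). By eq. (4.2), or by uniqueness of the curve when $\lambda\le1/4$, it is $\Gamma_1^S$.

This argument applies to the leftmost singular point, which we call $t_*$. By Lemma 2 the edge is regular, with $b>0$, just to the right of $t_*$. If there were other singular points, the argument would apply to the leftmost of them, which would also be the end of $\Gamma_1^S$. So $t_*$ is the only one.

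To the left of $t_*$ the edge has $b\le0$ by continuity, and hence $b<0$, because zeros are simple.

*Step 3: the first zero on the lines below $t_*$.* Call a line *good* if it is regular from $\tau=-\infty$ up to and including a first zero of $b$, at which $a>1$. This is an open condition on $\theta>0$. By Step 2 and Lemma 2, the lines just below $\theta_+$ are good, and their first zeros tend to $t_*$.

Let $(\theta',\theta_+)$ be the maximal interval of good lines, and suppose $\theta'>0$. The first zeros form a nodal curve with $\eta>0$, on which $a$ increases as $\theta\downarrow\theta'$. Also $\tau$ has a limit $\tau'\in[-R,+\infty]$.

We claim that $\tau'$ is finite. Suppose instead that $\tau'=+\infty$.

- If $a\to\infty$, then $\eta$ increases for $a>u_\infty$, and $d(\xi\eta)/da=-4\eta$ eventually makes $\xi$ negative. Then $\tau$ decreases, a contradiction.
- If $a\to a'<\infty$, then $w^2$ is Lipschitz in $a$ by eq. (3.4). If its limit is nonzero, $\int da/|w|$ converges. If its limit is zero and $V'(a')\ne0$, then $|w|^2$ is comparable to $|a-a'|$ and the integral again converges. Either case contradicts $\tau'=+\infty$.
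- The remaining case is $(a,w)\to(u_\infty,0)$. For $\theta$ close to $\theta'$, the solution then stays near the equilibrium over a length $\pi$ of the line preceding the zero. At the equilibrium $K-1=2+9/(2\lambda)>2$. Sturm comparison in eq. (3.3) gives an earlier zero, again a contradiction.

So $\tau'$ is finite, and the end point of the curve is regular by Lemma 1(a). By Lemma 1(b) the line $\theta'$ is regular for $\tau<\tau'$. There $b\le0$, and hence $b<0$. Thus the line $\theta'$ is good, contrary to maximality. We conclude that all lines $0<\theta<\theta_+$ are good.

*Step 4: the strip $\Sigma_T$.* Since $t_*$ is singular, $\theta_-\le\theta_+$. The function $b/\theta$ solves eq. (3.2) and extends to $\theta=0$ as $w$. On every line $K\to3+9/(2\lambda)>1$. As in Step 1, the nodal set consists of curves $\Gamma_n^T$, which start at the turning points $\tau_n$.

For even $n$, $a$ increases from a value above $u_\infty$ and cannot approach $\pm1$. For odd $n$, the curve belongs to family (T) with $c=c_n$. By eq. (2.6) and Lemma 3,

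$$
H_T(c_n)>H_T(c_1)\ge\theta_-\qquad(n=3,5,\dots).
$$

The argument of Step 2 now shows that the edge of $\Sigma_T$ has exactly one singular point, the end of $\Gamma_1^T$. But $\Gamma_1^T$ is the curve of first zeros, which by Step 3 ends at $t_*$. Hence $\theta_-=\theta_+$, and both edges have $t_*$ as their only singular point.

Along the common edge to the left of $t_*$ the two functions coincide, both being the continuation from $\tau=-\infty$. Reflection in the real $s$-axis gives (i), with $s_*=e^{2t_*}$ and $\varphi=2\theta_+$. Statement (ii) follows from eq. (3.6) and $B^2-s=s\,\zeta(2+\zeta)$. Statement (iii) follows from eq. (3.1). ∎

The proof also identifies the role of the zero crossings. For $\alpha>\alpha_c$ the curve $\Gamma_1^S$ joins the first spacelike zero $s=-x_0$ to the branch point, so $|s_*|<x_0$. The branch points attached to the later zeros lie behind the cuts. For $\alpha\le\alpha_c$ the same curve comes in from infinity, and the branch point is still present.

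### 4.2 Position of the branch points

**Theorem 2.** The point $s_*$ is a real-analytic function of $\alpha\in(0,\infty)$. As $\alpha\to0$,

$$
|s_*|=1+\frac{3\alpha}{2\pi}+O(\alpha^2),\qquad
\varphi=\frac{\pi}{\sqrt{3\alpha}}\exp\Big(-\frac{\pi}{3\alpha}-1\Big)\,[1+O(\alpha)].\tag{4.3}
$$

As $\alpha\to\infty$,

$$
\pi-\varphi=\sqrt{\frac{4\pi}{3\alpha\ln\alpha}}\;\Big[1+O\Big(\frac1{\ln\alpha}\Big)\Big].\tag{4.4}
$$

*Proof. Analyticity.* Fix $\lambda_0>0$ and a value $a_0$ close to $1$ on $\Gamma_1^T$. The corresponding point is reached along a regular line and has $w\neq0$. By the implicit function theorem, $t(a_0)$ and $w(a_0)$ are holomorphic in $\lambda$ near $\lambda_0$.

The estimate $w^2=4\lambda\ln\zeta+O(1)$ of Lemma 2 is uniform for complex $\lambda$ near $\lambda_0$. It keeps $w$ away from zero on $(1,a_0]$ if $a_0$ is close enough to $1$. Hence $t_*=t(a_0)+\int_{a_0}^1da/w$ is holomorphic in $\lambda$.

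*Weak coupling.* On the timelike axis, up to the first turning point, put

$$
y=u^{-2},\qquad q=-\frac wu,\qquad g=\frac{sB'}{B}=\frac{1-q}2,\qquad h=g-g^2=\frac{1-q^2}4 .
$$

The variable $y$ increases from $0$ to $y_1=c_1^{-2}$. We have $0\le g\le1/2$, because $(s^2B')'>0$ and $w\le0$. Since $d\ln y/d\ln s=q$, eq. (2.3) becomes

$$
\frac{d(yh)}{dy}=\frac{\lambda y}{1-y}-2g^2 .\tag{4.5}
$$

Let $\ell=-\ln(1-y)$ and $f=\ell/y-1$, so that $0\le f\le\ell$. Integrating eq. (4.5) gives first $g\le2h\le2\lambda\ell$. Inserting this bound in the last term gives, uniformly in $y$,

$$
h=\lambda f(y)+O(\lambda^2y^2).\tag{4.6}
$$

At $y_1$ we have $h=1/4$. Thus $\ell(y_1)\ge1/(4\lambda)$, so $1-y_1$ is exponentially small. Equation (4.6) then gives $\ell(y_1)=1/(4\lambda)+1+O(\lambda)$. Therefore

$$
\epsilon\equiv c_1-1=\tfrac12\,e^{-1-1/(4\lambda)}\,[1+O(\lambda)].\tag{4.7}
$$

The turning point lies at $s_1=y_1B^2(s_1)$, where

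$$
\ln B(s_1)=\int_0^{y_1}\frac{g\,dy}{q\,y}.
$$

For $\ell\le1/(8\lambda)$ we have $h\le1/8$ and $g/q=\lambda f+O(\lambda^2\ell^2)$. On the remaining interval, eq. (4.5) gives $dh/dy\ge\lambda/[2(1-y)]$ for small $\lambda$. Hence $q^2\ge2\lambda\ln[(1-y)/(1-y_1)]$ there, and that interval contributes only $O(\lambda^{-1/2}e^{-1/(8\lambda)})$. Since $\int_0^1f\,dy/y=1$, we obtain $s_1=1+2\lambda+O(\lambda^2)$.

Now follow $\Gamma_1^T$, writing $\zeta=\epsilon e^{-r}$ with $r>0$. Equation (3.4) gives

$$
w^2=-4\lambda r+\int_\zeta^\epsilon O(1+|w|)\,d\zeta' .
$$

This implies $|w|\le C(1+\sqrt r)$, so the integral is $O(\epsilon r)$. Thus $w=2i\sqrt{\lambda r}\,[1+O(\epsilon/\lambda)]$, and

$$
t_*-\tau_1=\int_\epsilon^0\frac{d\zeta}w
=\frac{i\epsilon}{2\sqrt\lambda}\int_0^\infty\frac{e^{-r}\,dr}{\sqrt r}\,\Big[1+O\Big(\frac\epsilon\lambda\Big)\Big]
=\frac{i\epsilon}2\sqrt{\frac\pi\lambda}\,\Big[1+O\Big(\frac\epsilon\lambda\Big)\Big].
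$$

Together with eq. (4.7) and $\varphi=2\operatorname{Im}t_*$, this proves eq. (4.3).

*Strong coupling.* On the spacelike axis, before the first zero, $B$ is positive and decreasing, and

$$
-x^2\frac{dB}{dx}=\lambda\int_0^x\frac{x'B\,dx'}{x'+B^2}\le\frac{\lambda x^2}{2B(x)} .
$$

The speed $k=-\dot v$ therefore satisfies $v\le k\le v+\lambda/v$. In particular, $k\le2\sqrt\lambda$ at $v=\sqrt\lambda$. For smaller $v$ the energy balance reads

$$
k^2(v)=k^2(\sqrt\lambda)+3(\lambda-v^2)+4\lambda\ln\frac{1+\lambda}{1+v^2}-8\int_v^{\sqrt\lambda}k\,dv' .
$$

Dropping the last term gives $k^2\le7\lambda+8\lambda\ln(\sqrt\lambda/v)$, so that term is $O(\lambda)$. Hence $k_1^2=4\lambda\ln\lambda+O(\lambda)$.

Along $\Gamma_1^S$, eq. (3.4) gives

$$
w^2=-\Lambda-3a^2-8\int_0^aw\,da',\qquad \Lambda=k_1^2-4\lambda\ln(1-a^2).
$$

This implies $|w|\le C\sqrt\Lambda$, so the integral is $O(k_1)$ and $w=i\sqrt\Lambda\,[1+O(1/k_1)]$. Consequently

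$$
\frac{\pi-\varphi}2=-\operatorname{Im}\int_0^1\frac{da}w=\frac1{k_1}\Big[1+O\Big(\frac1{\ln\lambda}\Big)\Big],
$$

which is eq. (4.4). ∎

The modulus in eq. (4.3) agrees with the one-loop pole mass squared. The phase is smaller than every power of $\alpha$, so no finite order of perturbation theory detects it. As the coupling runs over $(0,\infty)$, the phase takes every value in $(0,\pi)$, with no singularity at $\alpha_c$.

### 4.3 Implications for Minkowskian spectral reconstruction

For a function $F$ on the principal sheet, let $F_+$ and $F_-$ be its boundary values on $\mathcal C$ from the sides of larger and smaller $\arg s$. Put $\rho_F=(F_+-F_-)/(2\pi i)$, and orient $\mathcal C$ outwards.

**Corollary 3.** Let $\alpha>0$. None of $B$, $\sigma_V$ and $\sigma_S$ has a spectral representation on the real axis, whatever the signs of the weights, and even if finitely many complex poles are added. Instead, for $F=\sigma_V$ or $F=\sigma_S$,

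$$
F(s)=I_F(s)+\overline{I_F(\bar s)},\qquad I_F(s)=\int_{\mathcal C}\frac{\rho_F(s')\,ds'}{s'-s},\tag{4.8}
$$

and

$$
B(s)=1+I_B(s)+\overline{I_B(\bar s)},\qquad I_B(s)=s\int_{\mathcal C}\frac{\rho_B(s')\,ds'}{s'(s'-s)} .\tag{4.9}
$$

The integrals converge absolutely for $s$ off the cuts.

*Proof.* A real-axis representation with added poles is meromorphic in the upper half-plane. If it agreed with one of the three functions on a spacelike interval, it would agree on the connected set $\{\operatorname{Im}s>0\}\setminus\mathcal C$. By eq. (4.1), however, $\sigma_V$ and $\sigma_S$ diverge at $s_*$ more slowly than a simple pole. By eq. (3.6), $B$ is bounded there while $B'$ diverges. None of the three is meromorphic at $s_*$.

For the representations, apply Cauchy's formula to $\sigma_V$, $\sigma_S$ and $(B-1)/s$ on the cut plane. By Theorem 1(iii) each is $O(|s|^{-1/2})$ at infinity. The large circle therefore drops out, and the integrals converge there. A small circle around $s_*$ contributes at most $O(L^{-1/2})$, which tends to zero.

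By eq. (3.6), the two boundary values of $\zeta$ agree up to a relative error $O(L^{-1})$. Hence, near $s_*$,

$$
\rho_{\sigma_V},\ \rho_{\sigma_S}=O\big(|s-s_*|^{-1}L^{-3/2}\big),\tag{4.10}
$$

which is integrable, while $\rho_B$ is bounded. The lower cut follows by reflection. ∎

This changes the diagnostic proposed in ref. [14]. The conclusion that a positive-output network cannot follow the supercritical solution stands. But a positive spacelike mass function is no evidence for a Lehmann representation: for $0<\alpha\le\pi/3$ the function is positive and the representation does not exist. The gap-equation residual and the real-axis dispersive residual cannot both vanish at any coupling, even with a sign-indefinite density.

For the same reason, the subcritical spectral solutions of refs. [9, 10] can only be approximations to the solution of eq. (2.2). Their good agreement with Euclidean results at weak coupling is consistent with eq. (4.3), which places the branch points exponentially close to the real axis. The corollary excludes exact solutions and gives no lower bound on the residual attainable on a finite grid. An ansatz that contains the exact solution is provided by eq. (4.9), with one trainable complex threshold $s_*$ and one complex density.

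The phase $\varphi$ can also be read from Euclidean data. Oscillations of the Schwinger function are a standard numerical test for complex singularities [17], and here their form can be derived. Put $p_*=\sqrt{s_*}$. For $x_4>0$, eq. (4.8) gives

$$
\Delta(x_4)\equiv\int\frac{dp_4}{2\pi}\,e^{ip_4x_4}\sigma_V(-p_4^2)=\operatorname{Re}\int_{\mathcal C}\rho_{\sigma_V}(s')\,\frac{e^{-x_4\sqrt{s'}}}{\sqrt{s'}}\,ds' .
$$

The integral of $\rho_{\sigma_V}$ over the part of the cut with $|s'-s_*|<1/x_4$ equals the clockwise integral of $\sigma_V/(2\pi i)$ around the circle of that radius. By eq. (4.1) it is $i\sqrt{\pi/(3\alpha\ln x_4)}\,[1+o(1)]$.

By eq. (4.10), replacing $s'$ by $s_*$ in the kernel on this part costs $O(e^{-x_4\operatorname{Re}p_*}(\ln x_4)^{-3/2})$. The rest of the cut obeys the same bound, because $\operatorname{Re}\sqrt{s'}$ increases along it. Hence, at fixed $\alpha$ as $x_4\to\infty$,

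$$
\Delta(x_4)=\sqrt{\frac{\pi}{3\alpha\ln x_4}}\;\frac{e^{-x_4\operatorname{Re}p_*}}{|p_*|}\Big[\sin\Big(x_4\operatorname{Im}p_*+\frac\varphi2\Big)+o(1)\Big].\tag{4.11}
$$

The Schwinger function changes sign infinitely often at every coupling. At weak coupling its asymptotic period is $4\sqrt{3\alpha}\,e^{1+\pi/(3\alpha)}[1+O(\alpha)]$, in units of $1/B(0)$.

## 5 Conclusions and outlook

We have determined the principal sheet of the Fukuda–Kugo solution for all couplings. The complex branch points found numerically in refs. [7, 8] exist at every $\alpha>0$, and they are the only singular points on that sheet. The infinitely many other candidates are hidden behind the cuts, as a result of the monotonicity in Lemma 3.

The Lehmann representation is absent on both sides of $\alpha_c=\pi/3$ and is replaced by eqs. (4.8) and (4.9). The critical coupling governs the zeros of the spacelike mass function, while the branch points pass through it analytically. The distance of the cuts from the timelike axis is measured by the phase $\varphi$, whose weak- and strong-coupling forms are given in Theorem 2.

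These statements concern the bare vertex, the massless quenched photon and the Landau gauge. They do not describe full QED, and we have not classified the other Riemann sheets. They also do not conflict with the real pole found for a massive photon [11], which solves a different equation. It would be natural to ask how small a photon mass restores that pole, and whether the comparison principle survives in other covariant gauges, where the vector dressing is dynamical. In the meantime, eqs. (4.1), (4.3) and (4.11) give exact tests for any method, neural or otherwise, that infers timelike singularities from spacelike data.
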